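\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[text={6in,8in},centering]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[A short proof for the multimatum]{A short proof that the multimatum implements the compromise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Echenique and N\'u\~nez showed that, in regular two-agent problems, the subgame-perfect outcomes of their \emph{multimatum} mechanism are exactly the compromise solutions. We give a short, elementary proof. It reduces the second mover's choice among menus to the choice of a point in an explicit closed set of outcomes. No topology on menus, maximum theorem, utility representation theorem, or approximation argument is needed. The proof also does without connectedness, non-atomicity, and thin indifference curves.

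\medskip
\noindent\textbf{JEL Codes:} C72, D71.

\noindent\textbf{Keywords:} Multimatum, Compromise, Subgame-perfect implementation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation: two kings, one army.}

At Eleusis, around 506 BC, the Spartan kings Cleomenes and Demaratus fall out over a campaign against Athens, and their army breaks up. Imagine that they had used the \emph{multimatum} of \citet{EN}. Cleomenes proposes a set of plans. Demaratus either picks one of them or replies with a set that is at least as large, from which Cleomenes must pick.

Let a plan be a number $x\in[0,1]$ that says how far to march. Cleomenes wants $x$ to be high, and Demaratus wants it to be low. Suppose that Cleomenes proposes a closed set $A$ of length $t$. Demaratus has an enormous family of possible replies, but he cares only about where they lead. No reply leads to a plan below $t$, because a closed set of length at least $t$ meets $[t,1]$. And he can reach any plan $y\geq t$ by replying with $[0,y]$. In effect, he picks a point from
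\[
A\cup[t,1].
\]
This set always contains a plan $y\leq 1/2$: in $A$ if $t\geq 1/2$, and in $[t,1]$ otherwise. When $A=[1/2,1]$, it contains nothing below $1/2$. So the kings march halfway.

Our point is that this calculation needs neither a line nor opposed preferences. It carries over to the general model almost unchanged.

\subsection*{Our contribution.}

\citet{EN} score an outcome $x$, for agent $i$, by the measure $u_i(x)$ of the set of outcomes that $i$ ranks weakly below $x$. A \emph{compromise} maximizes the smaller of the two scores; call the maximum $m$. Their main theorem (Theorem~2 in their paper) says that the subgame-perfect outcomes of the multimatum are precisely the compromises, provided that the problem satisfies a local non-satiation condition called regularity. Theirs is the only earlier proof that we know of.

We prove the theorem from three observations. First, as in the example, a proposal $A$ of measure $\nu(A)$ leaves the second mover with a choice from the closed set
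\[
K(A)=A\cup\{y: u_1(y)\geq\nu(A)\}.
\]
This lets us write down equilibrium strategies in every subgame. Second, an outcome that gives one agent a score of at least $m$ is no better than a compromise for the other agent. This rules out deviations by both agents. Third, an agent whose score is below $m$ has a profitable proposal, and one construction of it serves for either agent.

The argument uses fewer assumptions than the original, so the theorem that we obtain is somewhat more general. A separate argument, which the main proof does not use, shows that under the original assumptions regularity can be dropped.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:result} states the results. Section~\ref{sec:discussion} explains what we take from earlier work, and Section~\ref{sec:conclusion} concludes. The complete proof of the theorem is in Section~\ref{sec:proofs}. Non-regular problems are treated in the appendix.

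\section{Model}\label{sec:model}

The definitions are those of \citet{EN}, with some assumptions removed.

\subsection{Preferences and menus}

A \emph{problem} consists of a compact metric space $X$ of outcomes, a Borel probability measure $\nu$ on $X$, and two complete and transitive preferences $\succeq_1$ and $\succeq_2$ on $X$. The measure has \emph{full support}: non-empty open sets have positive measure. The preferences are \emph{continuous}: the contour sets
\[
L_i(x)=\{y: x\succeq_i y\}\quad\text{and}\quad U_i(x)=\{y: y\succeq_i x\}
\]
are closed. Whenever $i$ denotes an agent, $j$ denotes the other one.

Echenique and N\'u\~nez also assume that $X$ is connected, that $\nu$ has no atoms, and that preferences are locally strict with thin (in particular, $\nu$-null) indifference curves. Each of their problems is thus a problem in our sense.

A \emph{menu} is a non-empty closed subset of $X$. A point $x$ is \emph{$i$-best} in a menu $A$ if $x\in A\subseteq L_i(x)$. Every menu $A$ has an $i$-best point, since the sets $A\cap U_i(y)$, for $y\in A$, are non-empty, compact and nested.

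\subsection{The compromise solution}

Let $u_i(x)=\nu(L_i(x))$. Because $\nu$ is monotone, for all outcomes $x,y$ and menus $A$,
\begin{align}
x\succeq_i y\ &\implies\ u_i(x)\geq u_i(y),\label{eq:mon}\\
A\subseteq L_i(x)\ &\implies\ u_i(x)\geq \nu(A).\label{eq:menu}
\end{align}
By \eqref{eq:mon}, an outcome with a strictly higher score is strictly preferred. We do not assume the converse.

\begin{definition}
Let $m=\sup_{x\in X}\min\{u_1(x),u_2(x)\}$. An outcome $x$ is a \emph{compromise} if it attains this supremum; that is, if $u_1(x)\geq m$ and $u_2(x)\geq m$.
\end{definition}

\subsection{Regularity}

\begin{definition}
A problem is \emph{regular} if, for each compromise $x$ and each agent $i$, every open set containing $x$ contains some $z\succ_i x$.
\end{definition}

\section{Main Result}\label{sec:result}

\begin{definition}
The \emph{multimatum} is played by Agent 1 (he) and Agent 2 (she), who observe all past moves.
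\begin{enumerate}
\item Agent 1 \emph{opens} with a menu $A$.
\item Agent 2 either takes a point of $A$, which becomes the outcome, or \emph{counters} with a menu $B$ such that $\nu(B)\geq\nu(A)$.
\item If she counters, Agent 1 takes a point of $B$, which becomes the outcome.
\end{enumerate}
\end{definition}

\subsection{Subgame-perfect implementation}

As in \citet{EN}, strategies are pure, and Agent 1's final choice may depend on the whole history $(A,B)$. By an \emph{equilibrium} we mean a subgame-perfect Nash equilibrium: at no history can an agent reach a strictly preferred outcome by changing his or her own strategy.

\begin{theorem}\label{thm:main}
In a regular problem, the set of equilibrium outcomes of the multimatum equals the set of compromises, and this set is non-empty.
\end{theorem}

Theorem~\ref{thm:main} contains Theorem~2 of \citet{EN}. We prove it in Section~\ref{sec:proofs}.

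\subsection{The role of the assumptions}

The theorem applies to some problems that the original assumptions exclude.

\begin{example}
Let $X=[0,1]$ with Lebesgue measure, and let the preferences be represented by $\min\{x,3/4\}$ and $\min\{1-x,3/4\}$. Each agent is indifferent over an interval, and both scores $u_i$ are discontinuous. Still, $\min\{u_1(x),u_2(x)\}=\min\{x,1-x\}$. The only compromise is $1/2$, and the problem is regular.
\end{example}

If we restore connectedness and null indifference sets, then regularity becomes unnecessary. The following result is proved in the appendix.

\begin{proposition}\label{prop:nonregular}
Suppose that $X$ is connected and that $\nu(L_i(x)\cap U_i(x))=0$ for all $i$ and $x$. Then the conclusion of Theorem~\ref{thm:main} holds whether or not the problem is regular.
\end{proposition}

One cannot drop both sets of hypotheses at once.

\begin{example}
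Let $X=\{a,b\}$ with the uniform measure, $a\succ_1 b$, and $b\succ_2 a$. Both outcomes are compromises. But Agent 2 can counter $\{a\}$ with $\{b\}$, and can take $b$ from any other opening. So $a$ is not an equilibrium outcome.
\end{example}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the original proof}

The proof in \citet{EN} consists of their Lemmas 1--5 and 7--9. Ours is simpler in three respects.

The main one concerns Agent 2's best responses. Their Lemma~7 optimizes over menus. It relies on the compactness of the space of menus in the Hausdorff metric, the upper semicontinuity of $\nu$ on that space, and the maximum theorem. We replace all of this with the formula for $K(A)$. The formula also handles every alternative opening at once, with no separate analysis of accepted and rejected proposals.

Next, they show that $u_i$ is a continuous utility representation, using connectedness, thin indifference curves and the theorem of \citet{Debreu}. They then show that compromises are Pareto optimal and equalize the two scores. We need only upper semicontinuity, which is immediate from Fatou's lemma, and the single comparison in Lemma~\ref{lem:key}.

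Finally, both directions of their proof use contour sets from which a set of measure less than $\varepsilon$ has been removed (their Lemma~5). We make no approximation. Each menu that we construct in proving the theorem is a lower contour set with at most one point added.

Several of our ingredients are theirs: inequality~\eqref{eq:menu}, the equilibrium opening $L_2(x^*)$, and the resolution of Agent 1's ties in Agent 2's favor. Our Lemma~\ref{lem:key} condenses arguments from their Lemmas 1 and~3. The menu in our Lemma~\ref{lem:outcome} is the one that they use for a deviation by Agent 1; we observe that it works for Agent 2 as well.

\subsection{Equilibria of infinite games}

Letting a later mover break ties so as to sustain an earlier mover's optimum is a standard device in games of perfect information with infinitely many actions; see \citet{Harris} and \citet{HL}. We use the device but none of their existence theorems. The overall shape of the proof is borrowed from zero-sum games: each agent can secure a certain level, and doing so caps what the other can get.

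\subsection{The finite setting}

With finitely many outcomes and the uniform measure, the compromise maximizes the rank obtained by the worse-off agent, as in the fallback bargaining of \citet{BK}. The closest mechanisms are those of \citet{BC}, in which one party chooses from the other's shortlist and the length of the list is determined in play. The idea that choosing from a long list guarantees a good rank belongs to that literature, and \eqref{eq:menu} is its version for measures.

\section{Conclusion}\label{sec:conclusion}

Although the agents in the multimatum propose sets, the game can be solved within the space of outcomes. A proposal matters only through the points that it contains and the score that it guarantees to its author if it is rejected. The set $K(A)$ records both, and leads directly to explicit equilibrium strategies.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary results}

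\begin{lemma}\label{lem:closed}
In any problem, the sets $\{y:u_i(y)\geq t\}$ are closed, and a compromise exists.
\end{lemma}

\begin{proof}
Let $x_n\to x$. A point $y$ that lies in infinitely many of the sets $L_i(x_n)$ also lies in $L_i(x)$, because $U_i(y)$ is closed. By Fatou's lemma for sets,
\[
\limsup_n\nu(L_i(x_n))\leq\nu\big(\limsup_n L_i(x_n)\big)\leq\nu(L_i(x)).
\]
So $u_i$ is upper semicontinuous, which is the first claim. Then $\min\{u_1,u_2\}$ is upper semicontinuous too, and has a maximum on the compact set $X$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $x^*$ be a compromise in a regular problem. If $u_j(y)\geq m$, then $x^*\succeq_i y$.
\end{lemma}

\begin{proof}
We first note that, for either agent $k$,
\begin{equation}\label{eq:strict}
\text{if $x$ is a compromise and $z\succ_k x$, then $u_k(z)>m$.}
\end{equation}
Indeed, the open set $\{w:z\succ_k w\}$ contains $x$, so by regularity the open set $\{w:z\succ_k w\succ_k x\}$ is non-empty. It therefore has positive measure. As it lies in $L_k(z)\setminus L_k(x)$, we get $u_k(z)>u_k(x)\geq m$.

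Now suppose that $u_j(y)\geq m$ and $y\succ_i x^*$. Then $y$ is a compromise, by \eqref{eq:mon}. By regularity at $y$, the open set $\{z:z\succ_i x^*\}$ contains some $z\succ_j y$. Applying \eqref{eq:strict} at $x^*$ and at $y$ gives $u_i(z)>m$ and $u_j(z)>m$, against the definition of~$m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Compromises exist by Lemma~\ref{lem:closed}. The next two lemmas give the two inclusions.

\begin{lemma}\label{lem:exists}
In a regular problem, every compromise $x^*$ is an equilibrium outcome.
\end{lemma}

\begin{proof}
For each menu $A$, the set
\[
K(A)=A\cup\{y:u_1(y)\geq\nu(A)\}
\]
is a menu, by Lemma~\ref{lem:closed}. Select a $2$-best point $y_A$ in $K(A)$. For the menu $A^*=L_2(x^*)$ we have $\nu(A^*)\geq m$, so by Lemma~\ref{lem:key} we can and do select $y_{A^*}=x^*$. The strategies are as follows.
\begin{itemize}
\item Agent 1 opens with $A^*$.
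\item After an opening $A$, Agent 2 takes $y_A$ if $y_A\in A$. Otherwise she counters with $L_1(y_A)$, which is allowed because then $u_1(y_A)\geq\nu(A)$.
\item After a history $(A,B)$, Agent 1 takes a $1$-best point of $B$. He takes $y_A$ whenever it is one of them.
\end{itemize}
An opening $A$ thus leads to $y_A$, and the outcome of the game is $x^*$. We check optimality from the last move backwards.

Agent 1's final choices are optimal by construction. In particular, changing them cannot improve on any opening.

After an opening $A$, every move by Agent 2 leads to a point of $K(A)$: either she takes a point of $A$, or she counters with some $B$ and Agent 1's choice $y$ satisfies $u_1(y)\geq\nu(B)\geq\nu(A)$, by \eqref{eq:menu}. So she cannot do better than $y_A$.

Finally, $u_2(y_A)\geq m$ for every $A$. If $\nu(A)\geq m$, this follows from \eqref{eq:menu}, since $A\subseteq K(A)\subseteq L_2(y_A)$. If $\nu(A)<m$, it follows from \eqref{eq:mon}, since $x^*\in K(A)$. Lemma~\ref{lem:key} now gives $x^*\succeq_1 y_A$, so no opening is better for Agent 1 than $A^*$.
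\end{proof}

\begin{lemma}\label{lem:outcome}
In a regular problem, every equilibrium outcome $x$ is a compromise.
\end{lemma}

\begin{proof}
Suppose that $u_i(x)<m$ for some $i$, and let $x^*$ be a compromise. Then $x^*\succ_i x$, so by regularity the open set $\{z:z\succ_i x\}$ contains some $z\succ_j x^*$. The menu $M=L_j(x^*)\cup\{z\}$ has measure at least $m$. Hence
\begin{equation}\label{eq:M}
\nu(M)>u_i(x),\qquad z\text{ is the only $j$-best point of }M,\qquad z\succ_i x.
\end{equation}
We show that agent $i$ gains by proposing $M$, which contradicts equilibrium.

Let $i=1$, and let Agent 1 open with $M$. If Agent 2 takes a point, it must be $z\succ_1 x$. If she counters, then by \eqref{eq:menu} Agent 1 obtains some $y$ with $u_1(y)\geq\nu(M)>u_1(x)$. He gains in both cases.

Let $i=2$, and let $A$ be the equilibrium opening. Agent 2 could have taken any point of $A$, so $A\subseteq L_2(x)$ and $\nu(A)\leq u_2(x)<\nu(M)$. She may therefore counter with $M$, and Agent 1 then takes $z\succ_2 x$.
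\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Problems that are not regular}

We prove Proposition~\ref{prop:nonregular}. Nothing in this appendix is needed for Theorem~\ref{thm:main}.

Under the hypotheses of the proposition, $u_i$ is a continuous representation of $\succeq_i$. If $x_n\to x$, the indicator of $L_i(x_n)$ converges to that of $L_i(x)$ outside the null set $L_i(x)\cap U_i(x)$, so $u_i(x_n)\to u_i(x)$ by bounded convergence. If $x\succ_i y$, the disjoint non-empty closed sets $U_i(x)$ and $L_i(y)$ cannot cover the connected space $X$. The open set $\{w:x\succ_i w\succ_i y\}$ then has positive measure, so $u_i(x)>u_i(y)$.

Fix any compromise $x^*$; one exists by Lemma~\ref{lem:closed}. In place of Lemma~\ref{lem:key} we use a direct consequence of the definition of $m$:
\begin{equation}\label{eq:weak}
u_j(y)>m\ \implies\ u_i(y)\leq m.
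\end{equation}

\subsection*{Step 1: every equilibrium outcome $x$ is a compromise}

Suppose that $u_i(x)<m$. The open set $\{w:x^*\succ_j w\}$ has measure $u_j(x^*)\geq m$ and is the union of an increasing sequence of closed sets. So it contains a closed set $F$ with $\nu(F)>u_i(x)$. Then $M=F\cup\{x^*\}$ and $z=x^*$ satisfy \eqref{eq:M}. The last two paragraphs of the proof of Lemma~\ref{lem:outcome} use only \eqref{eq:M}, and give a contradiction.

\subsection*{Step 2: every menu $B$ with $\nu(B)\geq m$ has a $1$-best point $w$ with $u_2(w)\leq m$}

Let $b$ be $1$-best in $B$. If $m=1$, we can take $w=b$. The same holds if $u_1(b)>m$, by \eqref{eq:weak}. Otherwise \eqref{eq:menu} gives $\nu(B)=u_1(b)=m<1$, so that $L_1(b)\setminus B$ is null and $B\neq X$. Since $X$ is connected, $B$ has a boundary point $w\in B$.

For any open neighborhood $N$ of $w$, the set $N\setminus B$ is open and non-empty. It has positive measure, so it is not contained in $L_1(b)$. Thus $w$ is a limit of points at which $u_1>m$, and at which $u_2\leq m$ by \eqref{eq:weak}. By continuity, $u_1(w)\geq m=u_1(b)$ and $u_2(w)\leq m$, as required.

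\subsection*{Step 3: $x^*$ is an equilibrium outcome}

Let Agent 1 open with $A^*=L_2(x^*)$, and let Agent 2 take $x^*$ from it. If she counters $A^*$ with some $B$, then $\nu(B)\geq m$, and we let Agent 1 take the point given by Step~2. Both agents play optimally after $A^*$, since $x^*$ is $2$-best in $A^*$ and countering gives Agent 2 at most $m\leq u_2(x^*)$.

After an opening $A\neq A^*$, use the strategies in the proof of Lemma~\ref{lem:exists}, selecting $y_A=x^*$ whenever $x^*$ is $2$-best in $K(A)$. They lead to $y_A$, and the check of their optimality after $A$ made no use of regularity.

It remains to check the opening. If $y_A\neq x^*$, then $u_2(y_A)>m$. When $\nu(A)>m$, this follows from \eqref{eq:menu}. When $\nu(A)\leq m$, it holds because $x^*$ belongs to $K(A)$ but is not $2$-best there. By \eqref{eq:weak}, $u_1(y_A)\leq m\leq u_1(x^*)$. So no opening is better for Agent 1 than $A^*$. \qed

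\end{document}
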